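\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs,a4wide}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathscr E}
\newcommand{\X}{\mathcal X}
\newcommand{\rs}{\mathcal R}
\newcommand{\cs}{\mathcal C}
\newcommand{\ep}{\varepsilon}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\usepackage{hyperref}

\title[The sharp core size for screened particles]{Critical points and dynamics of mollified screened particles: the sharp core size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the energy $\E^s_\ep$ of De Luca, Goldman and Ponsiglione: the squared $s$-Gagliardo seminorm of the potential of a $\Lambda$-periodic system of screened particles on the line, each mollified on the scale $\ep$. It was left open whether this energy admits stable packets of close particles.

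For all $s\in(0,1)$, all $\Lambda$, all bell-shaped mollifiers and all $\ep\le\frac12$, we classify the critical points. There is exactly one for each pattern of coinciding particles, and its Morse index is the number of coincidences. Hence the equi-spaced configurations are the only local minimizers, and they attract, exponentially fast, every gradient flow trajectory starting from distinct particles. The constant $\frac12$ is optimal: for every $\ep>\frac12$, stable packets exist for suitable $s$, $\Lambda$ and a suitable bell-shaped mollifier. For mollifiers of arbitrary shape, we give a necessary and sufficient condition for the absence of stable packets at small $\ep$.

\vskip.3truecm\noindent\textsc{Keywords}: Fractional seminorms; Crystallization; Gradient flows

\noindent\textsc{Mathematics Subject Classification}: 74N15, 35R11, 82C22
\end{abstract}
\maketitle

{\small\tableofcontents}

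\section*{Introduction}

Particles on a line with a convex repulsive interaction arrange themselves at equal distances. If each particle is spread over a core of positive size, as is customary for dislocations, convexity is lost at short range, and one may ask whether the system can get trapped before it crystallizes. We answer this question for the model introduced by De Luca, Goldman and Ponsiglione in \cite{DGP}.

Let $\mu$ be a $\Lambda$-periodic empirical measure on $\R$ with $\Lambda$ particles per period, and let $u'=\mathrm dx-\mu$. Given an even mollifier $\rho$ vanishing outside $(-1,1)$, set $\rho_\ep:=\ep^{-1}\rho(\cdot/\ep)$, $u_\ep:=\rho_\ep*u$ and
\begin{equation}\label{energy}
\E^s_\ep:=\frac12\int_0^\Lambda\ud x\int_\R\frac{|u_\ep(x)-u_\ep(y)|^2}{|x-y|^{1+2s}}\ud y .
\end{equation}
For $\frac12\le s<1$, where mollification is needed, it is proved in \cite[Theorem 3.2]{DGP} that the global minimizers are equi-spaced if $\Lambda$ is fixed and $\ep$ is small enough. By \cite[Proposition 4.4]{DGP}, the gradient flow starting from distinct particles converges to a minimizer if $\ep$ is below a threshold depending on the initial datum. Both proofs use an energy bound to keep the cores apart, and the existence of stable or stationary packets of high energy is explicitly left open there.

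Our main result describes the whole energy landscape. Let $\rho$ be \emph{bell-shaped}, that is, non-increasing on $[0,\infty)$, as the usual mollifier $ce^{-1/(1-x^2)}$ is. Let
\[
0<s<1,\qquad \Lambda\ge2,\qquad 0<\ep\le\tfrac12 .
\]
The last condition says only that the cores of the equi-spaced configuration do not overlap; no restriction is placed on the other configurations. In Theorem \ref{main} we show that, up to translations, there is exactly one critical point for each choice of the neighboring particles that coincide. It is non-degenerate, and its Morse index is the number of coincidences. In particular, every local minimizer, and every critical point made of distinct particles, is equi-spaced. In Theorem \ref{dynamics} we identify the limit of every trajectory of the gradient flow. If the particles are initially distinct, however close, they converge to an equi-spaced configuration, at the exponential rate given by the first positive eigenvalue of the Hessian.

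Neither assumption can be removed. For every $\ep>\frac12$ we construct a bell-shaped mollifier for which, with $\Lambda$ large and $s$ close to $1$, two adjacent pairs of close particles form a stable packet (Theorem \ref{sharp}). Thus $\frac12$ is the largest constant for which the results above hold. If $\rho$ is not bell-shaped, what happens for small $\ep$ is decided by the force between two isolated particles (Theorem \ref{shape}). If this force is repulsive at all distances, the same results hold below a threshold independent of $\Lambda$. Otherwise, as for some mollifiers with two bumps, stable packets exist for every $\Lambda\ge2$ and every $\ep\le\frac12$. In both cases the global minimizers are equi-spaced for $\ep\le\frac14$ (Theorem \ref{ground}).

The main difficulty is that a packet might be held together by the pressure of other, larger packets. We therefore reach a given critical configuration from the equi-spaced one, by first compressing the packet under consideration and then all the others, while keeping every packet in overall equilibrium. After the first stage the packet tends to expand, by a direct comparison. We show that the second stage can only lower the load on it. This follows from the log-convexity of the stiffness, through a monotonicity lemma for weighted graphs. The hypothesis of that lemma is a positivity condition on $2\times2$ circular minors, familiar from the theory of planar resistor networks \cite{CIM}. We use two further classical ideas: the decomposition of the interaction into exponentials (see, e.g., \cite{GLL}), and the comparison with uniformly smeared charges, which goes back to Onsager \cite{O}.

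Let us mention the closest related results. For point particles, crystallization in one-dimensional logarithmic and Riesz gases is proved in \cite{SS,PS}, and equilibria on the circle are shown to be equi-spaced in \cite{GK} for strictly decreasing forces. The latter assumption fails here, since the mollified force vanishes at the origin. The minimality of equi-spaced misfit dislocations with flat, non-overlapping cores is proved in \cite{DPS}, and extended particles are compared among planar lattices in \cite{BK}. After \cite{DGP}, the study of minimizers has been extended to $(s,p)$-Gagliardo energies in \cite{PiS}, and to non-mollified energies of any order in $(-\frac12,\frac12)$ in \cite{DPPS}. To our knowledge, critical points of \eqref{energy} with overlapping cores had not been classified.

\section{Setting of the problem}

In this section we fix the notation and write the energy as a superposition of exponential interactions. Throughout, $0<s<1$ and $\Lambda\ge2$ is an integer.

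\subsection{Configurations}
We denote by $\X^\Lambda$ the set of non-decreasing sequences $X=(x_i)_{i\in\Z}$ with $x_{i+\Lambda}=x_i+\Lambda$. We identify $X$ with $(x_1,\dots,x_\Lambda)\in\R^\Lambda$, endowed with the Euclidean norm, and we set $\mu^X:=\sum_{i\in\Z}\delta_{x_i}$. The \emph{gaps} of $X$ are
\[
g_i:=x_{i+1}-x_i,\qquad i\in\Z_\Lambda:=\Z/\Lambda\Z,
\]
and $\delta(X):=\min_ig_i$. Modulo translations, $\X^\Lambda$ is the compact simplex $\{g_i\ge0,\ \sum_ig_i=\Lambda\}$. Its open faces are
\[
\X^\Lambda_J:=\{X\in\X^\Lambda:\ g_i=0\text{ if and only if }i\in J\},\qquad J\subsetneq\Z_\Lambda .
\]
The elements of $\rs^\Lambda:=\X^\Lambda_\emptyset$ are called \emph{regular}, and $\cs^\Lambda$ is the set of \emph{equi-spaced} configurations, whose gaps all equal $1$.

\subsection{The energy functionals}
A \emph{mollifier} is a smooth even function $\rho\ge0$ with integral $1$ that vanishes outside $(-1,1)$. We define $\E^s_\ep(X)$ by \eqref{energy} with $\mu=\mu^X$. For $a>0$ let
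\[
w_a(r):=\frac{e^{-a|r|}}a,\qquad W_a:=\rho_\ep*\rho_\ep*w_a,\qquad \mathrm d\nu(a):=\frac{2a^{2s-1}}{\Gamma(1+2s)}\ud a .
\]
With the convention $\widehat f(\xi)=\int f(r)e^{-\mathrm i\xi r}\ud r$, we have $\widehat w_a(\xi)=2/(a^2+\xi^2)$. Since $\int_0^\infty ae^{-a|r|}\ud\nu(a)=2|r|^{-1-2s}$, we get, for some $c_s>0$,
\[
\frac1{\xi^2}\int_\R\frac{2(1-\cos\xi r)}{|r|^{1+2s}}\ud r=\int_0^\infty\widehat w_a(\xi)\ud\nu(a)=c_s|\xi|^{2s-2}.
\]
Set $S_X(\xi):=\sum_{j=1}^\Lambda e^{-\mathrm i\xi x_j}$. Parseval's identity and the Poisson summation formula give
\begin{align}
\E^s_\ep(X)&=\frac{c_s}{2\Lambda}\sum_{\xi\in\frac{2\pi}\Lambda\Z\setminus\{0\}}|\xi|^{2s-2}\,\widehat\rho(\ep\xi)^2\,|S_X(\xi)|^2\label{fourier}\\
&=\frac12\int_0^\infty\Big(\sum_{i=1}^\Lambda\sum_{j\in\Z}W_a(x_i-x_j)-\frac{2\Lambda}{a^2}\Big)\ud\nu(a).\label{laplace}
\end{align}
Formula \eqref{fourier} defines a smooth function on the whole of $\R^\Lambda$, symmetric and $\Lambda$-periodic in each variable. Gradients, critical points and Morse indices refer to this function.

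\section{First and second variations}

Here we express the variations of the energy through the force between two particles, and we prove the two properties of this force that we shall need.

\subsection{The force outside the core}
We set
\[
F_a:=-W_a',\qquad F:=\int_0^\infty F_a\ud\nu(a),\qquad K:=-F',\qquad M_a:=\int_\R\rho_\ep(y)e^{ay}\ud y\ge1 .
\]
The function $F_a$ and each of its derivatives are bounded by a multiple of $(1+a^2)^{-1}$, so $F$ is smooth and odd. It is the convolution of $\rho_\ep*\rho_\ep$ with the principal value of $s^{-1}\operatorname{sgn}(r)|r|^{-2s}$. For $r\ge2\ep$,
\begin{equation}\label{outside}
F(r)=\int_0^\infty M_a^2e^{-ar}\ud\nu(a),\qquad K(r)=\int_0^\infty aM_a^2e^{-ar}\ud\nu(a)\ge\frac2{r^{1+2s}} .
\end{equation}
Thus $F$ and $K$ decrease strictly to zero on $[2\ep,\infty)$, and $K(r)=\mathrm O(r^{-1-2s})$. Their periodic versions are
\[
G(r):=F(r)+\sum_{z\ge1}\big(F(r+\Lambda z)+F(r-\Lambda z)\big),\qquad k(r):=-G'(r)=\sum_{z\in\Z}K(r+\Lambda z).
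\]

\begin{proposition}\label{variations}
For every $X\in\X^\Lambda$ and $h\in\R^\Lambda$,
\begin{gather}
f_i:=-\partial_{x_i}\E^s_\ep(X)=\sum_{j=1}^\Lambda G(x_i-x_j)=\sum_{n\ge1}\big(F(x_i-x_{i-n})-F(x_{i+n}-x_i)\big),\label{first}\\
\langle\nabla^2\E^s_\ep(X)h,h\rangle=\sum_{1\le i<j\le\Lambda}k(x_i-x_j)(h_i-h_j)^2 .\label{second}
\end{gather}
\end{proposition}

\begin{proof}
By \eqref{fourier}, $\E^s_\ep(X)=\frac12\sum_{i,j=1}^\Lambda W(x_i-x_j)$, where
\begin{equation}\label{pair}
W(r):=\frac{c_s}\Lambda\sum_{\xi\in\frac{2\pi}\Lambda\Z\setminus\{0\}}|\xi|^{2s-2}\,\widehat\rho(\ep\xi)^2\cos\xi r .
\end{equation}
Poisson summation gives $-W'(r)=\int_0^\infty\sum_zF_a(r+\Lambda z)\ud\nu(a)$. For large $z$, the sum $F_a(r+\Lambda z)+F_a(r-\Lambda z)$ has the sign of $-r$ for all $a$. We may thus exchange sum and integral, obtaining $-W'=G$. Both formulas follow; the rearrangement in \eqref{first} is allowed because $F$ vanishes at infinity.
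\end{proof}

\begin{lemma}\label{ratio}
Let $\ep\le\frac12$. Then $k>0$ on $[1,\Lambda-1]$. Moreover, if $y'<y+\Lambda$ and $y+1\le x\le y'-1$, then
\[
\frac{\mathrm d}{\mathrm dx}\,\frac{k(x-y)}{k(x-y')}<0 .
\]
\end{lemma}

\begin{proof}
By \eqref{outside}, for $1\le r\le\Lambda-1$,
\[
k(r)=\int_0^\infty aM_a^2\,\frac{e^{-ar}+e^{-a(\Lambda-r)}}{1-e^{-a\Lambda}}\ud\nu(a)>0 .
\]
The Cauchy--Schwarz inequality gives $kk''>(k')^2$ in the interior of this interval, so $k'/k$ is strictly increasing on it. It remains to note that $k(x-y')=k(x-y'+\Lambda)$ and that $1\le x-y<x-y'+\Lambda\le\Lambda-1$.
\end{proof}

\subsection{The force inside the core}
Let $\ep\le\frac12$. For $r\ge0$ we define
\[
\Phi(r):=\sum_{n\ge1}\big(F(n)-F(n+r)\big),\qquad\text{so that}\qquad\Phi'(r)=\sum_{n\ge1}K(n+r).
\]
This function measures how much a half-lattice squeezes a segment of length $r$ at distance $1$ from it. It is increasing and concave, and
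\begin{equation}\label{telescope}
\Phi(0)=0,\qquad\Phi(r)-\Phi(r-1)=F(r)\quad\text{for }r\ge1 .
\end{equation}
The shape of the mollifier will enter only through the following inequality.

\begin{proposition}\label{coreprop}
If $\rho$ is bell-shaped and $\ep\le\frac12$, then
\begin{equation}\label{core}
F(r)\ge\Phi(r)\qquad\text{for every }r\in[0,1].
\end{equation}
\end{proposition}

\begin{proof}
Fix $a>0$ and set
\begin{equation}\label{chi}
e_a(r):=\operatorname{sgn}(r)e^{-a|r|},\qquad\chi_b:=\frac a{2\sinh(ab)}\one_{[-b,b]},\qquad\chi:=\chi_{1/2}.
\end{equation}
Since $\int\chi_b(y)e^{ay}\ud y=1$, the layer cake formula shows that $\rho_\ep/M_a$ is an average of the functions $\chi_b$, $0<b\le\frac12$, with respect to a probability measure. For $r\ge0$,
\[
\chi_b*e_a(r)=\frac{2\sinh(ar)}{e^{2a\max\{r,b\}}-1},
\]
which is non-increasing in $b$. Therefore $\rho_\ep*e_a\ge M_a\,\chi*e_a$ on $[0,\infty)$.

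Let $\phi$ be bell-shaped, and let $q$ be odd and non-negative on $[0,\infty)$. Then, for $r\ge0$,
\[
\phi*q(r)=\int_0^\infty\big(\phi(r-y)-\phi(r+y)\big)q(y)\ud y\ge0 .
\]
Using this with $\phi=\rho_\ep$ and with $\phi=\chi$, we obtain on $[0,\infty)$
\[
F_a=\rho_\ep*\rho_\ep*e_a\ge M_a\,\rho_\ep*\chi*e_a\ge M_a^2\,\chi*\chi*e_a .
\]
Let $\Psi(r):=\operatorname{sgn}(r)(1-e^{-a|r|})$, so that $\Psi''=-a^2e_a$. For $0\le r\le1$ we find
\[
\chi*\chi*e_a(r)=\frac{2\Psi(r)+\Psi(1-r)-\Psi(1+r)}{4\sinh^2(a/2)}
=\frac{\Psi(r)\big(\Psi(1)+\Psi(1-r)\big)}{(e^a-1)\Psi(1)}\ge\frac{\Psi(r)}{e^a-1}.
\]
The last quantity equals $\sum_{n\ge1}(e^{-an}-e^{-a(n+r)})$. Integrating with respect to $M_a^2\ud\nu(a)$ and recalling \eqref{outside}, we get \eqref{core}.
\end{proof}

\section{Critical and minimal configurations}

We can now state the main result.

\begin{theorem}\label{main}
Let $0<s<1$, $\Lambda\ge2$ and $0<\ep\le\frac12$. Assume that $\rho$ is bell-shaped or, more generally, that \eqref{core} holds. Then, for every $J\subsetneq\Z_\Lambda$, the set $\X^\Lambda_J$ contains exactly one critical point $X_J$ of $\E^s_\ep$, up to translations. The non-zero gaps of $X_J$ are at least $1$. The Hessian at $X_J$ has exactly $\sharp J$ negative eigenvalues, and its kernel consists of the translations.

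In particular, $\cs^\Lambda$ is the set of regular critical points, the set of local minimizers and the set of global minimizers of $\E^s_\ep$.
\end{theorem}

The proof requires two preliminary results. The first concerns harmonic functions on a weighted graph.

\begin{lemma}\label{network}
Let $N\ge1$, and let $C_{\alpha\beta}=C_{\beta\alpha}>0$ be given for all distinct $\alpha,\beta\in\{0,\dots,N\}$ with $\{\alpha,\beta\}\ne\{0,N\}$. Assume that
\begin{equation}\label{minor}
C_{\alpha\beta}\,C_{\beta+1,\gamma}>C_{\alpha,\beta+1}\,C_{\beta\gamma}\qquad\text{whenever }\alpha<\beta<\beta+1<\gamma .
\end{equation}
If $V_0=0$, $V_N=1$ and $\sum_{\alpha\ne\beta}C_{\alpha\beta}(V_\alpha-V_\beta)=0$ for $0<\beta<N$, then $V_0<V_1<\dots<V_N$.
\end{lemma}

\begin{proof}
We may assume $N\ge2$. Add $t\ge0$ to each of the weights $C_{\alpha,\alpha+1}$. This preserves \eqref{minor}, since these weights never occur on its right-hand side. By the maximum principle, the corresponding problem has a unique solution $V(t)$, which is continuous in $t$ and satisfies $0<V_\beta(t)<1$ for $0<\beta<N$. Moreover, $V_\beta(t)\to\beta/N$ as $t\to\infty$.

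If the claim fails, there is a largest $t\ge0$ for which $V(t)$ is not strictly increasing. For this $t$, the vector $V=V(t)$ is non-decreasing, and $V_\beta=V_{\beta+1}=:c\in(0,1)$ for some $0<\beta<N-1$. Still writing $C$ for the modified weights, we have
\[
\sum_{\alpha<\beta}C_{\alpha\sigma}(c-V_\alpha)=\sum_{\gamma>\beta+1}C_{\sigma\gamma}(V_\gamma-c)\qquad\text{for }\sigma=\beta,\ \beta+1 .
\]
Cross-multiplying these two identities gives
\[
\sum_{\alpha<\beta}\ \sum_{\gamma>\beta+1}\big(C_{\alpha\beta}C_{\beta+1,\gamma}-C_{\alpha,\beta+1}C_{\beta\gamma}\big)(c-V_\alpha)(V_\gamma-c)=0 .
\]
All the terms are non-negative, and the one with $\alpha=0$, $\gamma=N$ is positive. This is a contradiction.
\end{proof}

To state the second result we need some terminology. Fix $A\subsetneq\Z_\Lambda$. The gaps with index in $A$ are called \emph{inner}, the others \emph{outer}. The outer gaps cut the particles into \emph{blocks}. A configuration is \emph{balanced} if all its outer gaps are at least $1$ and $\sum_{i\in P}f_i=0$ for every block $P$.

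Let $P$ be a block, labelled so that its particles are $x_0\le\dots\le x_m$, and let $d:=x_m-x_0$. The \emph{external field} acting on $P$ and the \emph{load} on $P$ are
\[
E_P(x):=\sum_{j=1}^\Lambda G(x-x_j)-\sum_{j=0}^mF(x-x_j),\qquad T_P:=-\int_0^1E_P'(x_0+\theta d)\ud\theta .
\]
Note that $E_P$ includes the action of the periodic copies of $P$. By the definition of $G$ and by \eqref{first},
\begin{gather}
-E_P'(x)=\sum_{j\in\Z\setminus\{0,\dots,m\}}K(x-x_j),\label{field}\\
f_m-f_0=\sum_{j=0}^m\big(F(x_j-x_0)+F(x_m-x_j)\big)-d\,T_P .\label{ends}
\end{gather}

\begin{proposition}\label{compression}
Let $\rho$ be any mollifier, $\ep\le\frac12$, $\emptyset\ne A\subsetneq\Z_\Lambda$ and $\ell\in[0,1)^A$. Up to translations, there is a unique balanced configuration $X(\ell)$ with inner gaps $\ell$. It depends smoothly on $\ell$, and its outer gaps are larger than $1$. It minimizes the energy among the configurations with inner gaps $\ell$ and outer gaps at least $1$. Finally, every block $P$ of $X(\ell)$ with at least two particles and with diameter $d\ge0$ satisfies
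\begin{equation}\label{load}
0<T_P<2\int_0^1\Phi'(\theta d)\ud\theta .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: convexity.} The configurations with prescribed inner gaps and with outer gaps at least $1$ form a convex set, whose directions are the vectors $h$ that are constant on each block. For such $h$, only pairs in different blocks contribute to \eqref{second}. Their distances lie in $[1,\Lambda-1]$, where $k>0$. Hence the Hessian is positive definite in these directions, modulo translations. This proves uniqueness and minimality. It also shows that, near any balanced configuration, the implicit function theorem solves the equations $\sum_{i\in P}f_i=0$ for the outer gaps, as smooth functions of the inner ones.

\emph{Step 2: shrinking one gap.} Consider a balanced configuration and let one positive inner gap shrink with unit speed, the other inner gaps being fixed. We claim that every outer gap has positive derivative, and that $\dot T_P\le0$ for every block $P$ not containing the shrinking gap.

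Label the particles so that the shrinking gap is $g_0$; thus $x_\Lambda<x_1+\Lambda$. The outer gaps cut $\{1,\dots,\Lambda\}$ into consecutive sets $Q_0,\dots,Q_N$. Here $Q_1,\dots,Q_{N-1}$ are blocks, while $Q_0$ and $Q_N$ are the two parts of the block containing $g_0$. The velocity $v_i=\dot x_i$ takes a constant value $V_\alpha$ on each $Q_\alpha$, and up to a translation $V_0=0$ and $V_N=1$. Differentiating the balance condition, we get
\begin{equation}\label{linear}
\sum_{\alpha\ne\beta}C_{\alpha\beta}(V_\alpha-V_\beta)=0\quad\text{for }0<\beta<N,\qquad C_{\alpha\beta}:=\sum_{j\in Q_\alpha}\sum_{i\in Q_\beta}k(x_i-x_j).
\end{equation}
The weights occurring here are positive. Let $\alpha<\beta<\beta+1<\gamma$, and let $y,x,x',y'$ be positions of particles in $Q_\alpha,Q_\beta,Q_{\beta+1},Q_\gamma$, respectively. Lemma \ref{ratio} gives
\[
k(x-y)\,k(x'-y')>k(x'-y)\,k(x-y').
\]
Summing these inequalities yields \eqref{minor}. By Lemma \ref{network}, $V_0<\dots<V_N$, which is the first claim.

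Now let $P=Q_\beta$ with $0<\beta<N$, and let $I$ be the convex hull of its particles. In the frame moving with $P$, the time derivative of $E_P$ is $D=D_+-D_-$, where
\[
D_+(x):=\sum_{\gamma>\beta}\sum_{j\in Q_\gamma}(V_\gamma-V_\beta)\,k(x-x_j),\qquad D_-(x):=\sum_{\alpha<\beta}\sum_{j\in Q_\alpha}(V_\beta-V_\alpha)\,k(x-x_j).
\]
Both functions are positive on $I$. Expanding $D_-'D_+-D_-D_+'$ and applying Lemma \ref{ratio} to each term, we see that $(D_-/D_+)'<0$ on $I$. Moreover, $\sum_{i\in P}D(x_i)=0$ by \eqref{linear}, so $D_-/D_+=1$ at some point of $I$. If $I$ has positive length, it follows that $D\le0$ at its left end and $D\ge0$ at its right end. If $I$ is a point, then $D=0$ and $D'>0$ there. In both cases the mean of $D'$ over $I$, which is $-\dot T_P$, is non-negative.

\emph{Step 3: continuation.} Fix a block $P$ with at least two particles. We start from an equi-spaced configuration, which is balanced by \eqref{first}. In a first stage we decrease the inner gaps of $P$ affinely, from $1$ to their prescribed values. In a second stage we do the same with all the other inner gaps, if there are any.

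Before the end of each stage, the shrinking gaps are positive. By Step 2 and linearity, the outer gaps strictly increase along the branch given by Step 1, so this branch consists of balanced configurations. Being monotone and bounded, the outer gaps converge at the end of any interval of existence. The limit is balanced, and Step 1 applies again. Thus both stages can be completed. This proves that $X(\ell)$ exists and has outer gaps larger than $1$; smoothness follows from Step 1.

\emph{Step 4: the load.} The lower bound in \eqref{load} follows from \eqref{field}. By Step 2, $T_P$ does not increase during the second stage. It is therefore enough to prove the upper bound at the end of the first one.

Write $P=\{0,\dots,m\}$. At that time the $\Lambda$-periodic sequence $x_i-i$ is decreasing for $0\le i\le m$ and non-decreasing for $m\le i\le\Lambda$. Hence it is maximal at $0$ and minimal at $m$, which gives
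\[
x_0-x_{-n}\ge n,\qquad x_{m+n}-x_m\ge n\qquad\text{for every }n\ge1 .
\]
These inequalities are strict for $n=1$. Since $K$ is strictly decreasing on $[1,\infty)$, by \eqref{field} we obtain
\[
-E_P'(x_0+\theta d)<\sum_{n\ge1}\big(K(n+\theta d)+K(n+(1-\theta)d)\big)=\Phi'(\theta d)+\Phi'((1-\theta)d).
\]
Integration in $\theta\in[0,1]$ concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $X$ be a critical point and set $A:=\{i:g_i<1\}$. Since the mean gap is $1$, we have $A\ne\Z_\Lambda$, and $A=\emptyset$ only if $X\in\cs^\Lambda$. Assume $A\ne\emptyset$. Then $X$ is balanced, so Proposition \ref{compression} applies to it.

Let $P=\{0,\dots,m\}$ be a block with $m\ge1$ and diameter $d$. By \eqref{telescope} and \eqref{core},
\[
F(r)\ge\Phi(r)-\Phi\big((r-1)_+\big)\qquad\text{for every }r\ge0 .
\]
As the gaps of $P$ are smaller than $1$ and $\Phi$ is increasing,
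\[
\sum_{j=1}^mF(x_j-x_0)\ge\sum_{j=1}^m\big(\Phi(x_j-x_0)-\Phi(x_{j-1}-x_0)\big)=\Phi(d).
\]
In the same way $\sum_{j=0}^{m-1}F(x_m-x_j)\ge\Phi(d)$. If $d>0$, then \eqref{ends} and \eqref{load} give
\[
f_m-f_0\ge2\Phi(d)-d\,T_P>0,
\]
contradicting criticality. Hence $d=0$. Since $F'(0)\ge\Phi'(0)>0$ by \eqref{core}, estimate \eqref{load} also yields
\begin{equation}\label{unstable}
\kappa_P:=-\sum_{j=1}^\Lambda k(x_0-x_j)=(m+1)F'(0)-T_P>(m-1)\Phi'(0)\ge0 .
\end{equation}

We have shown that every gap of a critical point is either $0$ or at least $1$. Thus, for $J\ne\emptyset$, a critical point in $\X^\Lambda_J$ must be the configuration $X(0)$ of Proposition \ref{compression} with $A=J$. Conversely, this configuration is critical, because coinciding particles feel the same force. For $J=\emptyset$ the critical points are the equi-spaced configurations.

It remains to study the Hessian at $X_J$. If $h$ is supported in a block $P$ and has zero sum, then \eqref{second} gives $\nabla^2\E^s_\ep(X_J)h=-\kappa_Ph$. Such vectors span a space of dimension $\sharp J$. Its orthogonal complement consists of the vectors that are constant on each block. On these the Hessian is positive definite modulo translations, as in Step 1 above. The theorem follows, since global minimizers exist by compactness.
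\end{proof}

\section{Dynamics}

In this section we consider the Cauchy problem
\begin{equation}\label{flow}
\dot X(t)=-\nabla\E^s_\ep(X(t)),\qquad X(0)=X^0\in\X^\Lambda .
\end{equation}
Its right-hand side is smooth and periodic, so it has a unique global solution. By translation invariance, the barycenter $\Lambda^{-1}\sum_{i=1}^\Lambda x_i$ is conserved. We set
\[
\lambda:=2\sum_{n\ge1}K(n)\Big(1-\cos\frac{2\pi n}\Lambda\Big).
\]

\begin{theorem}\label{dynamics}
Under the assumptions of Theorem \ref{main}, let $X^0\in\X^\Lambda_J$, and let $X^\infty$ be the translate of $X_J$ with the same barycenter as $X^0$. Then $X(t)\in\X^\Lambda_J$ for every $t\ge0$, and $X(t)\to X^\infty$ exponentially fast.

If $X^0$ is regular, then $X^\infty\in\cs^\Lambda$, the number $\lambda$ is the first positive eigenvalue of $\nabla^2\E^s_\ep(X^\infty)$, and
\begin{equation}\label{rate}
|X(t)-X^\infty|\le C\,\delta(X^0)^{-C}e^{-\lambda t},
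\end{equation}
where $C=C(s,\Lambda,\rho,\ep)$. If moreover $\delta(X^0)\ge2\ep$, then
\begin{equation}\label{uniform}
|X(t)-X^\infty|\le|X^0-X^\infty|\,e^{-2\Lambda^{-2s}t}.
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{first}, the gaps satisfy
\begin{equation}\label{gaps}
\dot g_i=\kappa_i(X)\,g_i,\qquad\kappa_i(X):=-\int_0^1\sum_{j=1}^\Lambda k(x_i+\theta g_i-x_j)\ud\theta .
\end{equation}
The functions $\kappa_i$ are continuous and bounded, so each $\X^\Lambda_J$ is invariant. In the simplex of the gaps, the $\omega$-limit set of the trajectory is connected and consists of critical points. By Theorem \ref{main} it is a single point $X_{J'}$, with $J'\supset J$. If $i\in J'\setminus J$, then $\kappa_i(X_{J'})>0$ by \eqref{unstable}. So the positive function $g_i(t)$ is eventually increasing, and it cannot tend to $0$. Hence $J'=J$. The convergence is exponential because the Hessian at $X_J$ is positive definite along $\X^\Lambda_J$, modulo translations.

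We now prove \eqref{rate}. On $\cs^\Lambda$ the Hessian is circulant, with eigenvalues $\omega(2\pi j/\Lambda)$, $0\le j<\Lambda$, where $\omega(\theta):=2\sum_{n\ge1}K(n)(1-\cos n\theta)$. By the formula for the Poisson kernel, $\sum_{n\ge1}e^{-an}\cos n\theta$ is decreasing on $[0,\pi]$. In view of \eqref{outside}, $\omega$ is increasing there, so the first positive eigenvalue is $\lambda$. Thus $y(t):=|X(t)-X^\infty|$ satisfies $\dot y\le-\lambda y+Cy^2$, and
\begin{equation}\label{local}
y(t)\le2y(T)e^{-\lambda(t-T)}\quad\text{for }t\ge T,\qquad\text{provided }y(T)\le\lambda/(2C).
\end{equation}
Let $U_\emptyset$ be a ball of the simplex, centered at $X_\emptyset$, in which this smallness condition holds. Let $T$ be the entrance time in $U_\emptyset$. Since $y$ is bounded independently of $X^0$, it suffices to show that $T\le C(1+|\log\delta(X^0)|)$.

For each $J'\ne\emptyset$ choose balls $U_{J'}\Subset U'_{J'}$ centered at $X_{J'}$, such that $\kappa_i\ge c>0$ on $U'_{J'}$ for $i\in J'$. Outside the union of all the balls $U_{J'}$, including $U_\emptyset$, the gradient is bounded away from zero. Since the energy and the speed are bounded, the time spent outside this union and the number of crossings of the annuli $U'_{J'}\setminus U_{J'}$ are bounded independently of $X^0$ (we take the balls so small that they are disjoint for different $J'$). Hence $[0,T]$ splits into at most $C$ intervals, each of which either has length at most $C$ or is spent in a single $U'_{J'}$. If an interval of the second kind starts at time $t$, then by \eqref{gaps} a gap $g_i$ with $i\in J'$ starts from at least $\delta(X^0)e^{-Ct}$ and grows at rate at least $c$. As $g_i\le\Lambda$, the length of the interval is at most $C(1+t+|\log\delta(X^0)|)$. The bound on $T$ follows by induction on the intervals.

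Finally, we prove \eqref{uniform}. If $g_i=\delta(X)\ge2\ep$, then by \eqref{first}
\[
\dot g_i=\sum_{n\ge1}\big(F(x_{i+n}-x_i)-F(x_{i+n+1}-x_{i+1})\big)+\sum_{n\ge1}\big(F(x_{i+1}-x_{i+1-n})-F(x_i-x_{i-n})\big).
\]
Every term is non-negative, because $g_{i\pm n}\ge g_i$ and $F$ decreases on $[2\ep,\infty)$. So the velocity never points out of the convex polyhedron $\{\delta\ge2\ep\}$, which is therefore invariant. This set contains $X^\infty$, and on it $k(x_i-x_j)\ge2\Lambda^{-1-2s}$ for $1\le i<j\le\Lambda$, by \eqref{outside}. By \eqref{second}, the Hessian is at least $2\Lambda^{-2s}$ on vectors with zero sum, and Gronwall's lemma gives \eqref{uniform}.
\end{proof}

\section{Stable packets}

In this section we show that the assumptions on $\ep$ and on $\rho$ cannot be dropped.

\subsection{The size of the core}

\begin{theorem}\label{sharp}
For every $\ep>\frac12$ there exist a bell-shaped mollifier $\rho$, an integer $\Lambda$ and $s_0<1$ with the following property. For every $s\in(s_0,1)$, the energy $\E^s_\ep$ has a regular local minimizer that is not equi-spaced, and there is a non-empty open set of regular initial data whose trajectories stay away from $\cs^\Lambda$.
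\end{theorem}

The mollifier will be a plateau with a short staircase at each edge. The next lemma describes the corresponding interaction of six particles. For $\beta\ge0$ let
\[
\sigma:=\delta_0+\delta_1+\delta_2+\delta_3+\delta_4+\beta\delta_{11/2},\qquad p:=(5+\beta)^2,\qquad\psi(t):=\iint(y+y'-t)_+\ud\sigma(y)\ud\sigma(y').
\]
For $(t_0,t_1,t_2,z_1,z_2)$ in the box $\mathcal Q:=[0,7]^3\times[0,1]^2$ we set
\begin{multline*}
H_\beta:=\sum_{i=1}^2\Big(\psi(t_i)+\psi(t_i+z_i)+\psi(t_0+z_i)+p\,t_i+(p-5-\beta^2)z_i\Big)\\+\psi(t_0)+\psi(t_0+z_1+z_2)+p\,t_0 .
\end{multline*}

\begin{lemma}\label{six}
If $\beta>0$ is small enough, all minimizers of $H_\beta$ in $\mathcal Q$ are interior points.
\end{lemma}

\begin{proof}
First let $\beta=0$, and write $\psi_c(t):=\psi(t)+ct$. Then
\[
H_0=\sum_{i=1}^2\Big(\psi_{15}(t_i)+\psi_{10}(t_i+z_i)+\psi_6(t_0+z_i)\Big)+\psi_9(t_0)+\psi_4(t_0+z_1+z_2).
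\]
The function $\psi$ is convex, and $-\psi'$ equals $15$, $10$, $6$, $3$ on $(3,4)$, $(4,5)$, $(5,6)$, $(6,7)$, respectively. Hence the sets of minimum points of $\psi_{15}$, $\psi_{10}$, $\psi_6$, $\psi_9$, $\psi_4$ are $[3,4]$, $[4,5]$, $[5,6]$, $\{5\}$, $\{6\}$. All the terms of $H_0$ are minimal at $t_0=5$, $t_1=t_2=4$, $z_1=z_2=\frac12$. Consequently, every minimizer of $H_0$ satisfies
\[
t_0=5,\qquad t_1,t_2\in[3,4],\qquad z_1+z_2=1 .
\]
For small $\beta>0$, every minimizer of $H_\beta$ is close to one of $H_0$. If it lies on $\partial\mathcal Q$, then $(z_1,z_2)$ is close to $(0,1)$ or to $(1,0)$. So $t_0+z_1$ and $t_0+z_2$ lie on opposite sides of $\frac{11}2$, where $\psi$ now has a corner. The function $H_\beta$ is a sum of convex terms and is invariant under the exchange of $(t_1,z_1)$ and $(t_2,z_2)$. Averaging the minimizer with its image under this exchange therefore strictly lowers $H_\beta$, a contradiction.
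\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Fix $\beta>0$ as in Lemma \ref{six}, and choose $L>1$ and $h>0$ with $L+11h<\min\{2\ep,\frac32\}$. The function
\[
\varrho:=\int\one_{[-\frac L2-hy,\,\frac L2+hy]}\ud\sigma(y)
\]
is bell-shaped, with compact support in $(-\ep,\ep)$. For $r\ge0$,
\[
\eta(r):=\varrho*\varrho(r)=\iint\Big(L+h(y+y')-\max\{r,h|y-y'|\}\Big)_+\ud\sigma(y)\ud\sigma(y').
\]
This formula shows that, for some constant $\eta_0$:
\begin{itemize}
\item[(a)] $\eta(r)+pr=\eta_0$ for $6h\le r\le L$, and $\eta(r)+pr>\eta_0$ for $r>L$;
\item[(b)] $\eta(hz)=\eta(0)-h(5+\beta^2)z$ for $0\le z\le1$, and $\eta(L+ht)=h\psi(t)$ for $t\ge0$;
\item[(c)] $\eta(r)>0$ for $0\le r<L+11h$, and $\eta(r)=0$ for $r\ge L+11h$.
\end{itemize}

We first study the energy $\mathscr U(X):=\sum_{i=1}^\Lambda\sum_{j>i}\eta(x_j-x_i)$. For large $\Lambda\ge7$, let $\mathcal D$ be the compact subset of the simplex of the gaps defined by
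\[
(g_1,\dots,g_5)=(L+ht_1,\ hz_1,\ L+ht_0,\ hz_2,\ L+ht_2),\qquad g_i\ge6h\quad\text{for }6\le i\le\Lambda,
\]
with $(t_0,t_1,t_2,z_1,z_2)\in\mathcal Q$. Its interior consists of regular configurations, and $\mathcal D\cap\cs^\Lambda=\emptyset$.

Among $x_1,\dots,x_6$ there are ten pairs separated by at most one of the gaps $g_1,g_3,g_5$. Applying (b) to these pairs and adding the constant $p\sum_ig_i=p\Lambda$, we obtain on $\mathcal D$
\[
\mathscr U=\text{const}+hH_\beta+R,\qquad R:=\sum_{i=6}^\Lambda\big(\eta(g_i)+pg_i-\eta_0\big)+{\sum}'\eta(x_j-x_i).
\]
Here $\sum'$ runs over the pairs of non-consecutive particles, counted once per period, that are not among those ten. By (a), all the terms of $R$ are non-negative.

Choose the first five gaps so as to minimize $H_\beta$, and take the other gaps all equal. For large $\Lambda$, their common value lies in $(\frac34,L)$. Each pair in $\sum'$ is then separated by at least two gaps larger than $\frac34$, so $R=0$ by (a) and (c).

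On the other hand, at a point of $\partial\mathcal D$ either $H_\beta>\min_{\mathcal Q}H_\beta$, by Lemma \ref{six}, or $g_i=6h$ for some $6\le i\le\Lambda$. In the latter case take $i'=i\pm1$ in the same range. If $g_{i'}>L$, then $R>0$ by (a). If $g_{i'}\le L$, then $\eta(g_i+g_{i'})>0$ by (c), and again $R>0$. We have proved that
\begin{equation}\label{well}
\min_{\mathcal D}\mathscr U<\min_{\partial\mathcal D}\mathscr U .
\end{equation}

Now fix $\Lambda$. Inequality \eqref{well} is stable under small uniform perturbations of $\mathscr U$. It persists if we convolve $\varrho$ with a sufficiently narrow bell-shaped mollifier and normalize its mass. We may thus assume that $\varrho=\rho_\ep$ for a bell-shaped mollifier $\rho$. By \eqref{fourier} and Poisson summation, as $s\to1$,
\[
c_s^{-1}\E^s_\ep(X)\longrightarrow\frac1{2\Lambda}\sum_{\xi\in\frac{2\pi}\Lambda\Z\setminus\{0\}}\widehat\rho(\ep\xi)^2|S_X(\xi)|^2=\mathscr U(X)+\text{const},
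\]
uniformly in $X$. So \eqref{well} holds for $\E^s_\ep$ when $s$ is close to $1$. A minimizer of $\E^s_\ep$ in $\mathcal D$ is then the required local minimizer. Moreover, trajectories starting in $\mathcal D$ with energy below $\min_{\partial\mathcal D}\E^s_\ep$ never leave $\mathcal D$.
\end{proof}

\begin{remark}
Theorem \ref{sharp} shows that $\frac12$ is the optimal threshold valid for all $s$, all $\Lambda$ and all bell-shaped $\rho$, also if $s$ is restricted to the range $[\frac12,1)$ of \cite{DGP}. We do not determine the optimal threshold for a single value of $s$, nor the one for global minimality alone. Both lie in $[\frac12,1]$. Indeed, for $\ep>1$ we may take for $\rho_\ep$ a mollification of $\frac12\one_{[-1,1]}$, and then all configurations with $\Lambda=2$ have zero energy.
\end{remark}

\subsection{The shape of the core}
Now $\rho$ is an arbitrary mollifier. We denote by $F^*$ the force $F$ corresponding to $\ep=1$, so that in general $F(r)=\ep^{-2s}F^*(r/\ep)$.

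\begin{theorem}\label{shape}
Let $0<s<1$ and let $\rho$ be a mollifier.
\begin{itemize}
\item[(i)] If $F^*>0$ on $(0,\infty)$, there is $\ep_0=\ep_0(s,\rho)>0$ such that the conclusions of Theorems \ref{main} and \ref{dynamics} hold for all $\ep\le\ep_0$ and all $\Lambda\ge2$.
\item[(ii)] Otherwise, for all $\ep\le\frac12$ and all $\Lambda\ge2$, the energy $\E^s_\ep$ has a regular local minimizer with a gap smaller than $2\ep$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\ep\le\frac12$. Formula \eqref{pair} and the identity $k=W''$ hold also for the period $1$, and give
\begin{equation}\label{origin}
F'(0)-2\Phi'(0)=-\sum_{n\in\Z}K(n)=c_s\sum_{\xi\in2\pi\Z}|\xi|^{2s}\,\widehat\rho(\ep\xi)^2\ge0 .
\end{equation}
In particular $(F^*)'(0)>0$.

(i) There is $c>0$ with $F^*(r)\ge cr$ on $[0,2]$. Thus $F(r)\ge c\,\ep^{-1-2s}r$ on $[0,2\ep]$. For $\ep\le\frac14$ we also have
\[
\Phi(r)\le\Phi'(0)\,r\le2r\sum_{n\ge1}\big(n-\tfrac12\big)^{-1-2s}.
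\]
So $F\ge\Phi$ on $[0,2\ep]$ if $\ep\le\ep_0(s,\rho)$. On $[2\ep,1]$ we have $F\ge F(1)=\Phi(1)\ge\Phi$. Hence \eqref{core} holds.

(ii) Let $r_0>0$ satisfy $F^*(r_0)\le0$. By \eqref{outside}, $r_0<2$, so $\ell_0:=\ep r_0<2\ep\le1$. Apply Proposition \ref{compression} with $A=\{0\}$ and $P=\{0,1\}$. At $X(\ell)$ we have $f_0=-f_1$, and all other forces vanish. By \eqref{ends},
\[
\frac{\mathrm d}{\mathrm d\ell}\E^s_\ep(X(\ell))=-\frac{f_1-f_0}2=\frac\ell2\,T_P-F(\ell).
\]
By \eqref{load}, this derivative is positive at $\ell_0$. For $\ell>0$ it is smaller than $\Phi(\ell)-F(\ell)$, which is negative for small $\ell$ by \eqref{origin}. Hence the minimum of $\E^s_\ep(X(\ell))$ on $[0,\ell_0]$ is attained at an interior point $\ell_*$. The outer gaps of $X(\ell_*)$ are larger than $1$, so the minimality in Proposition \ref{compression} shows that $X(\ell_*)$ is a local minimizer.
\end{proof}

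\begin{remark}
The second alternative occurs for every $s$. As $\rho$ concentrates on two equal bumps at $\pm\frac12$, for fixed $r\in(0,1)$ we have
\[
F^*(r)\longrightarrow\frac1{4s}\big(2r^{-2s}+(1+r)^{-2s}-(1-r)^{-2s}\big),
\]
which is negative for $r$ close to $1$. A small perturbation makes such a $\rho$ positive on the whole of $(-1,1)$.
\end{remark}

We conclude by showing that, for $\ep\le\frac14$, these packets are never ground states.

\begin{theorem}\label{ground}
Let $0<s<1$, $\Lambda\ge2$ and $0<\ep\le\frac14$. For every mollifier $\rho$, the set of global minimizers of $\E^s_\ep$ is $\cs^\Lambda$.
\end{theorem}

\begin{proof}
Fix $a>0$ and let $\chi$ be as in \eqref{chi}. The function $\chi*w_a$ is bell-shaped, and $w_a(r-y)\le w_a(r)e^{ay}$ for $r\ge0$. Therefore
\[
\chi*w_a\le w_a,\qquad\chi*w_a\le\chi*w_a(0)=\frac{e^{-a/4}}{a\cosh(a/4)} .
\]
The function $\rho_\ep/M_a$ is an average of the measures $\tau_b:=(\delta_b+\delta_{-b})/(2\cosh(ab))$, $0\le b\le\frac14$. We have $\tau_b*w_a(r)=w_a(r)$ for $|r|\ge b$, while for $|r|\le b$
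\[
\tau_b*w_a(r)=\frac{e^{-ab}\cosh(ar)}{a\cosh(ab)}\ge\frac{e^{-a/4}}{a\cosh(a/4)} .
\]
Hence $\rho_\ep*w_a\ge M_a\,\chi*w_a$ on $\R$. Using this twice, we can write
\[
W_a=M_a^2\,\chi*\chi*w_a+R_a,\qquad R_a\ge0,\qquad R_a(r)=0\quad\text{for }|r|\ge1 .
\]
We insert this decomposition in \eqref{laplace}. The sum $\sum_{i=1}^\Lambda\sum_{j\in\Z}R_a(x_i-x_j)$ is at least $\Lambda R_a(0)$, with equality on $\cs^\Lambda$. Moreover,
\[
\sum_{i=1}^\Lambda\sum_{j\in\Z}\chi*\chi*w_a(x_i-x_j)=\frac1\Lambda\sum_{\xi\in\frac{2\pi}\Lambda\Z}\widehat w_a(\xi)\,\widehat\chi(\xi)^2\,|S_X(\xi)|^2 .
\]
The term with $\xi=0$ does not depend on $X$, and $\widehat\chi$ vanishes exactly on $2\pi\Z\setminus\{0\}$. So this sum is minimal if and only if $S_X(\xi)=0$ for all $\xi\in\frac{2\pi}\Lambda\Z\setminus2\pi\Z$. This means that $\mu^X$ is $1$-periodic, that is, $X\in\cs^\Lambda$. Integration in $a$ concludes the proof.
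\end{proof}

\end{document}
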